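\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathfrak M}
\DeclareMathOperator{\edim}{emb.dim}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title{Maximal ideals in the integral closure of a Noetherian domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Heinzer by showing that a maximal ideal of the integral closure of a Noetherian domain need not be finitely generated. There are complete intersection examples in every characteristic and every dimension at least three, and the number of generators required can be any infinite cardinal. The rings are cut out by a derivation whose poles lie along prescribed height one primes of a complete normal domain.
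\end{abstract}

\section{Introduction}

Mori and Nagata proved that the integral closure $\overline R$ of a Noetherian domain $R$ is a Krull domain with only finitely many primes over each prime of $R$ \cite[(33.10)]{Na}. When $\dim R\le 2$, the ring $\overline R$ is Noetherian \cite[(33.2), (33.12)]{Na}. In dimension three it need not be \cite[Appendix, Example 5]{Na}; see also \cite{Ni}. Heinzer \cite{Hei} showed that $\overline R$ always has Noetherian spectrum, so that each of its maximal ideals is the radical of a finitely generated ideal. The question of whether these maximal ideals are themselves finitely generated goes back to the same article. A non-Noetherian integral closure does not by itself decide the matter, since the failure may occur at a nonmaximal prime. We show that the answer is negative.

\medskip

{\bf (1.1)} {\it The counterexamples.} Let $d\ge 3$ and let $\kappa$ be an infinite cardinal. In every characteristic, equal or mixed, there is a $d$-dimensional local complete intersection domain $R$ such that $\overline R$ is quasilocal and its maximal ideal requires exactly $\kappa$ generators. Moreover, $\overline R/P$ is non-Noetherian for some height one prime $P$.

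\medskip

We know of no earlier example. (Heinzer's 1968 question on the integral closure of a divisorial domain, recently answered by Tran \cite{Tr}, is a different problem.)

Our starting point is the twisted subring of Olberding \cite{O1,O2}, which develops an idea of Ferrand and Raynaud \cite{FR}. One forms $R=S\cap D^{-1}(K)$ from a ring $S$, a module $K$ and a derivation $D$, arranges that $r\mapsto (r,D(r))$ identifies the completion of $R$ with an idealization, and reads off invariants from that idealization. In \cite{O1,O2} the twisting takes place along a multiplicatively closed set $C$. Then $S/cS$ is a homomorphic image of $R$ for each $c\in C$, so if $R$ is Noetherian, the maximal ideals of $S$ meeting $C$ are finitely generated. We twist instead along a set of height one primes, which need not be radicals of principal ideals. This allows $R$ to be Noetherian while no ring $S/cS$, with $c$ a nonunit, is Noetherian.

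\medskip

{\bf (1.2)} {\it Twisting along height one primes.} Let $(T,\m,k)$ be a complete normal local domain of dimension at least two, let $K\neq 0$ be a finitely generated torsion-free $T$-module, and let $\Sigma$ be any set of height one primes of $T$. Let $K_\Sigma$ be the intersection of the modules $K_\q$ over the height one primes $\q\notin\Sigma$. Then there is a local Noetherian domain $R$ with
$$\widehat R\cong T\star K \qquad\text{and}\qquad \overline R\otimes_R\widehat R\cong T\star K_\Sigma ,$$
and the maximal ideal of $\overline R$ requires exactly $\edim T+\dim_k K_\Sigma/\m K_\Sigma$ generators.

\medskip

This is proved in Sections 3 and 4. The method of adjoining transcendental elements one at a time until all finitely generated ideals are contracted is due to Heitmann \cite{H1,H2}. The existence of some domain with completion $T\star K$ already follows from Lech's theorem \cite{Le}; what is new is the control of its integral closure. In Section 5 we deduce (1.1) by letting $\Sigma$ consist of planes on a three-dimensional quadric cone, the source of Hartshorne's examples in local cohomology \cite{Ha}. In Section 6 we prove a converse to (1.2): if $k$ has characteristic zero and $K$ is reflexive, then for every local Noetherian domain with completion $T\star K$, the ring $\overline R\otimes_R\widehat R$ has the form $T\star K_\Sigma$.

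\medskip

{\it A note on generality.} The proof of (1.2) uses transfinite recursion. In positive characteristic this can be avoided. Example~\ref{explicit} is a counterexample given by one explicit power series, and it depends only on Lemma~\ref{cone}.

\medskip

{\it Notation and terminology.} Rings are commutative with identity. Local rings are Noetherian, while quasilocal rings need not be. The least cardinality of a generating set of an ideal $I$ of $S$ is $\mu_S(I)$. For a $T$-module $E$, the {\it idealization} $T\star E$ is $T\oplus E$ with product $(a,\xi)(b,\eta)=(ab,a\eta+b\xi)$.

\section{Idealizations and transforms}

The following notation is fixed for the rest of the article.

\begin{quote}{\it $T$ is a complete normal local domain of dimension at least two, with maximal ideal $\m$, residue field $k$ and quotient field $F$; $K$ is a nonzero finitely generated torsion-free $T$-module; $FK=F\otimes_TK$; and $\Theta=T\star K$.}\end{quote}

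{\bf (2.1)} The ring $\Theta$ is a complete local ring with maximal ideal $\M=\m\star K$. Its primes are the ideals $\q\star K$ with $\q$ a prime of $T$, and its localization at such a prime is $\Theta_\q:=T_\q\star K_\q$. An element of $\Theta$ is a nonzerodivisor exactly when its first coordinate is nonzero, and the total quotient ring of $\Theta$ is $F\star FK$. For every $T$-module $E$ and $n\geq 1$,
$$(\m\star E)^n=\m^n\star\m^{n-1}E.$$

\medskip

{\bf (2.2)} A {\it pair} $(L,D)$ consists of a subfield $L$ of $F$ and a derivation $D:L\to FK$. It determines an injective ring homomorphism
$$f:L\to F\star FK,\qquad f(s)=(s,D(s)),$$
and a ring
$$R(L,D):=f^{-1}(\Theta)=L\cap T\cap D^{-1}(K).$$
If $t\in F$ is transcendental over $L$, then $D$ extends uniquely to $L(t)$ with any prescribed value $D(t)\in FK$. We keep the letters $D$ and $f$ for such extensions.

\medskip

{\bf (2.3)} Let $\Sigma$ be a set of height one primes of $T$, and let $X$ be the set of the remaining height one primes. The {\it transform} of $K$ along $\Sigma$ is
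$$K_\Sigma=\{\xi\in FK:\ \xi\in K_\q\text{ for all }\q\in X\}.$$
Thus $\xi\in K_\Sigma$ if and only if the nonzero ideal $(K:_T\xi)$ lies in no member of $X$. In particular $T_\Sigma$ is an overring of $T$. If $K$ is reflexive, then $K_\emptyset=K$, and for $0\neq b\in T$ the associated primes of $K/bK$ have height one.

\medskip

{\bf (2.4)} Suppose $R$ is a local domain with quotient field $L$, and fix an isomorphism $\widehat R\cong\Theta$. By flatness, nonzero elements of $R$ are nonzerodivisors in $\Theta$. Hence the first coordinate of $R\to\Theta$ is injective, and we use it to regard $R$ as a subring of $T$. The second coordinate is then a derivation $R\to K$. It extends to $L$, giving a pair $(L,D)$.

The ring $L\otimes_R\Theta$ is a localization of $\Theta$ inside $F\star FK$. So by faithful flatness, every $R$-submodule $E$ of $L$ satisfies
$$E\otimes_R\Theta\cong f(E)\Theta\qquad\text{and}\qquad f^{-1}(f(E)\Theta)=E.$$
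Taking $E=R$ gives $R=R(L,D)$.

\section{The integral closure and the derivation}

We first show that the derivation in (2.4) governs the integral closure. The assumption for this section is:

\begin{quote}{\it $(R,M)$ is a local domain with $\widehat R\cong\Theta$; $(L,D)$ is the pair in {\rm (2.4)}; $S=\overline R$; and $K'$ is the $T$-submodule of $FK$ generated by $K$ and $D(S)$.}\end{quote}

\begin{thm}\label{structure}
The following statements hold.
\begin{itemize}
\item[(1)] $S=L\cap T$ and $R=S\cap D^{-1}(K)$. The ring $S$ is quasilocal, with maximal ideal $N=S\cap\m$ and residue field $k$.
\item[(2)] The map $f$ induces an isomorphism $S\otimes_R\Theta\cong T\star K'$.
\item[(3)] $N^2\subseteq MS$, and for each $n\ge1$ there is an isomorphism of $k$-vector spaces
$$N^n/N^{n+1}\cong \m^n/\m^{n+1}\oplus\m^{n-1}K'/\m^nK'.$$
\end{itemize}
\end{thm}

\begin{proof}
(1) Since $T$ is normal, $S\subseteq L\cap T$. Conversely, let $s\in L\cap T$. Then $(s,0)\in\Theta$ and $(f(s)-(s,0))^2=0$, so $f(s^2)\in f(R+sR)\Theta$. By (2.4), $s^2\in R+sR$, and hence $s\in S$. The description of $R$ now follows from (2.4). An element of $S$ outside $\m$ has its inverse in $L\cap T$, so $S$ is quasilocal with maximal ideal $N$. Its residue field lies between $R/M$ and $T/\m$, both of which are $k$.

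(2) By (2.4), $S\otimes_R\Theta\cong f(S)\Theta$. The latter is a $\Theta$-module containing $\Theta$ and the elements $(0,D(s))=f(s)-(s,0)$ for $s\in S$, so it contains $\Theta':=T\star K'$. The reverse inclusion holds because $\Theta'$ is a ring containing $f(S)$ and $\Theta$.

(3) Since $R/M^n\cong\Theta/\M^n$, statement (2) gives isomorphisms of quasilocal rings
$$S/M^nS\cong\Theta'/\M^n\Theta'.$$
Let $\M'=\m\star K'$ be the maximal ideal of $\Theta'$. By (2.1), $(\M')^2\subseteq\M\Theta'$, so the case $n=1$ gives $N^2\subseteq MS$. Factoring out the $n$th power of the maximal ideal on each side gives $S/N^n\cong\Theta'/(\M')^n$ for all $n$. Thus $N^n/N^{n+1}\cong(\M')^n/(\M')^{n+1}$, and (2.1) yields the formula.
\end{proof}

\begin{cor}\label{generators}
$\mu_S(N)=\edim T+\dim_kK'/\m K'$.
\end{cor}

\begin{proof}
By the theorem, the right side is $\dim_kN/N^2$, which is at most $\mu_S(N)$. Since $N^2\subseteq MS$, the ideal $N$ is generated by lifts of a basis of $N/N^2$ together with finitely many generators of $M$. This proves equality when the dimension is infinite. When it is finite, $N$ is finitely generated and Nakayama's Lemma applies.
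\end{proof}

\section{Subrings twisted along height one primes}

To prove (1.2) it remains to construct $R$ with $K'=K_\Sigma$. Let $\lambda=|k|^{\aleph_0}$. This cardinal is uncountable, and $|T|\le\lambda$ because $T$ embeds in $\prod_nT/\m^n$. In this section we work in the following setting.

\begin{quote}{\it $\Sigma$ and $X$ are as in {\rm (2.3)}. A pair $(L,D)$ is {\bf admissible} if $D(L\cap T_\q)\subseteq K_\q$ for all $\q\in X$. Equivalently, $f(L\cap T_\q)\subseteq\Theta_\q$ for all $\q\in X$.}\end{quote}

Every pair with $D=0$ is admissible, as is the union of a chain of admissible pairs. We enlarge admissible pairs by means of an avoidance lemma of the kind used in \cite{H1}.

\begin{lem}\label{avoid}
Let $C$ be a set of fewer than $\lambda$ height one primes of $T$.
\begin{itemize}
\item[(1)] There is a set $\Phi\subseteq T$ of cardinality $\lambda$ whose elements are pairwise incongruent modulo each member of $C$.
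\item[(2)] Each nonzero ideal $H$ of $T$ contains an element $h\ne0$ with $hT_\q=HT_\q$ for all $\q\in C$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $C$ is nonempty.

(1) Fix a set of representatives for $k$ in $T$. For $0\ne g\in\m$, let $\Phi(g)$ be the set of sums $\sum_{i\ge1}\epsilon_ig^i$ in which each $\epsilon_i$ is a representative. Two sums with different coefficients differ by a unit times a power of $g$. Thus $\Phi(g)$ has cardinality $\lambda$, and its elements are pairwise incongruent modulo any prime not containing $g$. It suffices, then, to find $g\in\m$ outside every member of $C$.

Let $g_1,g_2\in\m$ with $g_2\neq0$. Since $|C|<\lambda$, there is $\phi\in\Phi(g_2)$ such that $g_1+\phi$ lies in no member of $C$ that omits $g_2$. As $\phi\in g_2T$, a member of $C$ containing $g_1+\phi$ contains both $g_1$ and $g_2$. Applying this repeatedly to a set of generators of $\m$, we obtain $g\in\m$ such that any member of $C$ containing $g$ contains $\m$. There is no such member, since $\dim T\ge2$.

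(2) By induction on the number of generators, we may assume $H=(h_1,h_2)$ with $H\neq0$. Fix $\q\in C$. At most one $\phi\in\Phi$ satisfies $h_1+\phi h_2\in\q HT_\q$, for two such elements would force $h_2$, and then $h_1$, into $\q HT_\q$. So some $\phi$ avoids this condition for all $\q\in C$. Since each $T_\q$ is a DVR, $h=h_1+\phi h_2$ has the required property.
\end{proof}

\begin{lem}\label{adjoin}
Let $(L,D)$ be admissible with $|L|<\lambda$. Let $\theta\in F\star FK$, and let $J$ be an ideal of $\Theta$ not contained in $0\star K$. Suppose that for each $\q\in X$ there are $\alpha_\q,\beta_\q\in L$ with
$$f(\alpha_\q)J\Theta_\q=\Theta_\q\qquad\text{and}\qquad f(\alpha_\q)\theta+f(\beta_\q)\in\Theta_\q.$$
Then there are $t\in F$, transcendental over $L$, and an admissible extension $(L(t),D)$ such that $f(t)\in\theta+J$.
\end{lem}

\begin{proof}
Put $\nu=|L|+\aleph_0$, so that $\nu<\lambda$. Let $C$ be the set of $\q\in X$ with $L\not\subseteq T_\q$. An element of $F$ lies in $T_\q$ for all but finitely many height one primes $\q$, so $|C|\le\nu$. Let $H$ be the image of $J$ in $T$, and choose $\Phi$ and $h$ as in Lemma~\ref{avoid}. Let $j\in J$ have first coordinate $h$, and let $t_0$ be the first coordinate of $\theta$. For $\phi\in\Phi$, the element $\theta+(\phi,0)j$ of $\theta+J$ has first coordinate
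$$t_\phi=t_0+\phi h.$$
These elements $t_\phi$ are distinct, so at most $\nu$ of them are algebraic over $L$.

Let $\q\in C$. The hypothesis gives $\alpha_\q HT_\q=T_\q$, so $\alpha_\q h$ is a unit of $T_\q$. Therefore the elements
$$\alpha_\q t_\phi+\beta_\q=(\alpha_\q t_0+\beta_\q)+\phi\,\alpha_\q h\qquad(\phi\in\Phi)$$
lie in $T_\q$ and have distinct residues. At most $\nu$ of these residues are algebraic over the residue field of $L\cap T_\q$. Altogether at most $\nu$ values of $\phi$ have been excluded. Choose any other value, put $t=t_\phi$, and extend $D$ so that $f(t)=\theta+(\phi,0)j$.

To verify admissibility, fix $\q\in X$, and put $V=L\cap T_\q$ and $t'=\alpha_\q t+\beta_\q$. Then $L(t')=L(t)$. By hypothesis $f(V)\subseteq\Theta_\q$ and $f(t')\in\Theta_\q$. Let $P=V[t']\cap\q T_\q$. Elements of $V[t']$ outside $P$ are sent to units of $\Theta_\q$, so
$$f(V[t']_P)\subseteq\Theta_\q.$$
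If $\q\notin C$, then $V=L$ and $V[t']$ is a principal ideal domain. If $\q\in C$, then $V$ is a DVR and, by the choice of $\phi$, the prime $P$ is generated by the maximal ideal of $V$. In both cases $V[t']_P$ is a valuation ring of $L(t)$. It is dominated by $L(t)\cap T_\q$, so the two rings are equal. Hence $f(L(t)\cap T_\q)\subseteq\Theta_\q$.
\end{proof}

The next lemma will make $R$ Noetherian. No condition has to be maintained at the primes of $\Sigma$, and at the other height one primes we are working with valuation rings.

\begin{lem}\label{close}
Let $(L,D)$ be admissible with $|L|<\lambda$. Suppose that $c,a_1,\dots,a_n\in R(L,D)$ and $f(c)\in\sum_if(a_i)\Theta$. Then there is an admissible extension $(L',D)$, with $L'$ finitely generated over $L$, such that $c\in\sum_ia_iR(L',D)$.
\end{lem}

\begin{proof}
We may assume all $a_i$ are nonzero, and we use induction on $n$. If $n=1$, then $f(c/a_1)\in\Theta$ and we take $L'=L$. Let $n\ge2$, and put
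$$I=\sum_{i<n}f(a_i)\Theta,\qquad J=(I:_\Theta f(a_n)).$$
The ideal $J$ contains $f(a_1)$, so it is not contained in $0\star K$. Choose $\theta\in\Theta$ with $f(c)-f(a_n)\theta\in I$.

We check the hypothesis of Lemma~\ref{adjoin} at a prime $\q\in X$. The ring $V=L\cap T_\q$ is a valuation ring of $L$, so one of $a_1,\dots,a_{n-1}$, say $b$, divides the others in $V$. Since $f(V)\subseteq\Theta_\q$, we have $I\Theta_\q=f(b)\Theta_\q$. If $a_n\in bV$, then $J\Theta_\q=\Theta_\q$, and we take $\alpha_\q=1$ and $\beta_\q=0$. Otherwise $b/a_n\in V$, and since $f(a_n)$ is a nonzerodivisor, $J\Theta_\q=f(b/a_n)\Theta_\q$. In this case we take $\alpha_\q=a_n/b$ and $\beta_\q=-c/b$. Then $f(\alpha_\q)J\Theta_\q=\Theta_\q$, and
$$f(\alpha_\q)\theta+f(\beta_\q)=f(b)^{-1}\bigl(f(a_n)\theta-f(c)\bigr)\in\Theta_\q.$$

Lemma~\ref{adjoin} now gives an admissible extension $(L(t),D)$ with $f(t)\in\theta+J$. Thus $t\in R(L(t),D)$ and $f(c-a_nt)\in I$. The induction hypothesis, applied to $c-a_nt$ over $L(t)$, completes the proof.
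\end{proof}

\begin{thm}\label{existence}
Let $L_0$ be a countable subfield of $F$. There is an admissible pair $(L,D)$ with $L_0\subseteq L$ such that $R=R(L,D)$ has the following properties.
\begin{itemize}
\item[(1)] $R$ is a local domain, and $f$ induces an isomorphism $\widehat R\cong T\star K$.
\item[(2)] $\overline R=L\cap T$, and $D$ induces an isomorphism of $R$-modules $\overline R/R\cong K_\Sigma/K$.
\item[(3)] $\overline R\otimes_R\widehat R\cong T\star K_\Sigma$, and the maximal ideal $N$ of $\overline R$ satisfies
$$\mu_{\overline R}(N)=\edim T+\dim_kK_\Sigma/\m K_\Sigma.$$
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal F$ be the set of nonzero ideals of $T$, including $T$ itself, that lie in no member of $X$. We construct an admissible pair satisfying two conditions.
\begin{itemize}
\item[(a)] For each $\theta\in T\star K_\Sigma$ and $H\in\mathcal F$, there is $0\ne t\in L$ with $f(t)\in\theta+H\Theta$.
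\item[(b)] For each finitely generated ideal $I$ of $R$, we have $f^{-1}(f(I)\Theta)=I$.
\end{itemize}

There are at most $\lambda$ choices of $(\theta,H)$ in (a), and at most $\lambda$ finite sequences $(c,a_1,\dots,a_n)$ in $T$. List all these objects in a sequence indexed by the ordinals $\gamma<\lambda$, with each object occurring $\lambda$ times. Starting from $(L_0,0)$, we define a chain of admissible pairs $(L_\gamma,D)$ with $|L_\gamma|\le|\gamma|+\aleph_0<\lambda$, taking unions at limit ordinals.

If the object with index $\gamma$ is $(\theta,H)$, we obtain $L_{\gamma+1}$ from Lemma~\ref{adjoin}, with $J=H\Theta$, $\alpha_\q=1$ and $\beta_\q=0$. If it is a sequence satisfying the hypotheses of Lemma~\ref{close} for $(L_\gamma,D)$, we obtain $L_{\gamma+1}$ from that lemma. Otherwise we set $L_{\gamma+1}=L_\gamma$. Let $(L,D)$ be the union of the chain. It is admissible and satisfies (a). It satisfies (b) because finitely many elements of $R$ lie in some $L_\gamma$, and each sequence occurs with arbitrarily large index.

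(1) Since $\Theta$ is Noetherian, (b) shows that the finitely generated ideals of $R$ satisfy the ascending chain condition. So $R$ is Noetherian. If $r\in R$ and $f(r)\notin\M$, then $f(1/r)\in\Theta$. Hence $R$ is local with maximal ideal $M=f^{-1}(\M)$.

As $\dim T\geq2$, each $\m^n$ belongs to $\mathcal F$, so by (a) the map $R\to\Theta/\M^n$ is onto. For $n=2$ this gives $\M=f(M)\Theta+\M^2$, whence $\M=f(M)\Theta$ by Nakayama's Lemma. Now (b) gives $f^{-1}(\M^n)=M^n$. Therefore $R/M^n\cong\Theta/\M^n$ for all $n$, and $\widehat R\cong\Theta$.

(2) Let $s\in L\cap T$. By admissibility $D(s)\in K_\Sigma$, so $H=(K:_TD(s))$ belongs to $\mathcal F$. Condition (a) with $\theta=0$ supplies $0\ne c\in R\cap H$. Then
$$D(cs)=cD(s)+sD(c)\in K,$$
so $cs\in R$. Thus $L\cap T$ lies in the quotient field of $R$, and Theorem~\ref{structure}(1) gives $\overline R=L\cap T$.

Since $D(R)\subseteq K$, the map $\overline R\to K_\Sigma/K$ induced by $D$ is $R$-linear, and its kernel is $R$. To see that it is onto, let $\xi\in K_\Sigma$ and apply (a) with $\theta=(0,\xi)$ and $H=T$. This gives $t\in L\cap T$ with $D(t)\in\xi+K$.

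(3) By (2), the module $K'$ of Section 3 is $K_\Sigma$. Apply Theorem~\ref{structure}(2) and Corollary~\ref{generators}.
\end{proof}

The following corollary applies, for instance, to a suitable affine chart of a small resolution of $T$.

\begin{cor}\label{small}
Suppose $T$ has a normal Noetherian overring $B$ whose height one primes contract to height one primes of $T$, and suppose $B/\m B$ has positive Krull dimension. Then there is a local domain $R$ with $\widehat R\cong T\star T$ such that the maximal ideal of $\overline R$ is not finitely generated.
\end{cor}

\begin{proof}
For each height one prime $P$ of $B$ we have $B_P=T_{P\cap T}$, since the latter ring is a DVR. Hence $B=T_\Sigma$, where $\Sigma$ consists of the height one primes of $T$ not of the form $P\cap T$. Since $B/\m B$ is infinite-dimensional over $k$, the theorem applies with $K=T$.
\end{proof}

\section{Subrings twisted along planes on a quadric cone}

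We now specialize $T$ and $\Sigma$.

\begin{quote}{\it $A$ is a complete regular local ring of dimension $d-1\ge2$ with residue field $k$; $u,v$ are part of a regular system of parameters of $A$; and $T=A[[x,y]]/(xv-yu)$. The set $\Gamma$ is a nonempty subset of $A$ whose elements have distinct residues in $k$; $\kappa=|\Gamma|+\aleph_0$; and $\Sigma$ consists of the ideals $\p_\alpha=(x-\alpha u,\,y-\alpha v)T$ with $\alpha\in\Gamma$.}\end{quote}

The ring $T$ is a $d$-dimensional normal domain. To see this, let $P$ be a prime of $A[[x,y]]$ containing $xv-yu$ but not all of $x,y,u,v$. If $u\notin P$ or $v\notin P$, a partial derivative of $xv-yu$ lies outside $P$. If $u,v\in P$, then $u,v$ are part of a regular system of parameters at $P$, and one of $x,y$ is a unit there. In either case $T_P$ is regular. So the local hypersurface $T$ is regular in codimension two, and Serre's criterion applies. Each $\p_\alpha$ is a height one prime, because $T/\p_\alpha\cong A$.

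\begin{lem}\label{cone}
For $\alpha\in\Gamma$, the element
$$\sigma_\alpha=\frac{u}{x-\alpha u}=\frac{v}{y-\alpha v}$$
belongs to $T_\Sigma$. For each $n\ge0$, the elements $u^n\sigma_\alpha^j$, with $\alpha\in\Gamma$ and $j\ge1$, are linearly independent over $k$ in $\m^nT_\Sigma/\m^{n+1}T_\Sigma$. Moreover, $\dim_kT_\Sigma/\m T_\Sigma=\kappa$.
\end{lem}

\begin{proof}
A height one prime other than $\p_\alpha$ omits one of the two denominators, so $\sigma_\alpha\in T_\Sigma$. Since $T$ is normal, $T_\Sigma$ is the union of the finitely generated modules $(T:_FH)$, where $H$ runs over the finite products of members of $\Sigma$. Hence $T_\Sigma$ is generated as a $T$-module by at most $\kappa$ elements, and it remains only to prove the independence.

Let $s$ be an indeterminate, and let $B$ be the completion of the localization of $A[s]$ at the extension of the maximal ideal of $A$. Then $B$ is a regular local ring with residue field $k(s)$, and $u,v$ are part of a regular system of parameters of $B$. Let $\mathfrak n$ be its maximal ideal. There is a local $A$-algebra homomorphism
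$$\rho:T\to B,\qquad \rho(x)=su,\quad\rho(y)=sv.$$
It extends to a homomorphism from $T_{\ker\rho}$ to the quotient field of $B$.

Let $\xi\in T_\Sigma$. Some product of elements $x-\alpha u$ multiplies $\xi$ into $T$, and $\rho(x-\alpha u)=(s-\alpha)u$ is a unit times $u$. Thus $\rho(\xi)$ is defined and lies in $B[1/u]$. In the same way it lies in $B[1/v]$, and hence in $B$. So $\rho$ maps $\m^nT_\Sigma$ into $\mathfrak n^n$ for all $n$. Finally,
$$\rho(u^n\sigma_\alpha^j)=u^n(s-\alpha)^{-j}.$$
By uniqueness of partial fractions in $k(s)$, these elements are linearly independent over $k$ in $\mathfrak n^n/\mathfrak n^{n+1}$.
\end{proof}

\begin{thm}\label{main}
There is a $d$-dimensional local domain $R$ with
$$\widehat R\cong A[[x,y,z]]/(xv-yu,\ z^2)$$
whose integral closure $S$ is quasilocal and whose maximal ideal $N\subseteq S$ has the following properties.
\begin{itemize}
\item[(1)] $\mu_S(N)=\kappa$.
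\item[(2)] No power $N^n$, $n\geq1$, is finitely generated, and the $N$-adic completion of $S$ is not Noetherian.
\item[(3)] There is a principal height one prime $P$ of $S$ such that $S/P$ is not Noetherian.
\end{itemize}
\end{thm}

\begin{proof}
Let $g=x-v$. Apply Theorem~\ref{existence} with $K=T$ and with $L_0$ the subfield generated by $g$. Since $T\star T\cong T[z]/(z^2)$, the completion of $R$ is as stated.

(1) This follows from Theorem~\ref{existence}(3) and Lemma~\ref{cone}.

(2) By Theorem~\ref{structure}(3) and Lemma~\ref{cone}, each $N^n/N^{n+1}$ is infinite-dimensional. So $N^n$ is not finitely generated. Also $S/N^2$ is not Noetherian, and it is a homomorphic image of the completion of $S$.

(3) The ring $T/gT\cong A[[y]]/(v^2-yu)$ is a domain, because the leading form of $v^2-yu$ is irreducible. Since $g\in S=L\cap T$, we have $gT\cap S=gS$. Thus $P=gS$ is a prime of the Krull domain $S$, necessarily of height one. If $N/P$ were finitely generated, then $N$ would be too.
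\end{proof}

Taking $A$ to be a power series ring over a field or over a Cohen ring, with $|k|\geq\kappa$, proves (1.1). As recalled in the introduction, the dimension cannot be lowered to two.

In positive characteristic the derivation can be written down. The next example adapts Nagata's use of inseparable coefficients \cite[Appendix, Examples 3 and 5]{Na} to the cone.

\begin{exmp}\label{explicit}
Let $k=\mathbb F_p(a_1,b_1,a_2,b_2,\dots)$ be a rational function field. Take $A=k[[u,v]]$ and $\Gamma=\{0\}$, and write $\sigma=u/x=v/y$. The ring $k^p[[x,y,u,v]][k]$ consists of the power series whose coefficients generate a finite extension of $k^p$. It is a regular local ring \cite[Appendix, (E3.1)]{Na}. Let $C$ be its image in $T$, so that $C$ is Noetherian and $T^p\subseteq C$. Put
$$w=\sum_{i\ge1}(a_ix^i+b_iy^i),\qquad R=C[w].$$
Then $R$ is a three-dimensional local domain, finite over $C$. Let $L$ be its quotient field. Since $T$ is normal and $T^p\subseteq C$, the integral closure of $R$ is $S=L\cap T$. It is quasilocal with maximal ideal $N=S\cap\m$.

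The derivations $\partial/\partial a_i$ and $\partial/\partial b_i$ act on $T$ through the coefficients, and they extend to $F$. Each element of the quotient field $L_C$ of $C$ is killed by all but finitely many of them, whereas $w$ is killed by none. So $[L:L_C]=p$, and there is an $L_C$-linear derivation $D$ of $L$ with $D(w)=1$. Writing $\ell\in L$ as a polynomial in $w$ over $L_C$, we see that
$$\frac{\partial \ell}{\partial a_i}=x^iD(\ell)\quad\text{and}\quad\frac{\partial \ell}{\partial b_i}=y^iD(\ell)\qquad\text{for all large }i.$$
Therefore $D(S)\subseteq T[1/x]\cap T[1/y]\subseteq T_\Sigma$. By the product rule, $D$ induces a $k$-linear map $N/N^2\to T_\Sigma/\m T_\Sigma$. For $n\ge1$, the element
$$w_n=\sigma^n\Bigl(w-\sum_{i<n}(a_ix^i+b_iy^i)\Bigr)=\sum_{i\ge n}\bigl(a_iu^nx^{i-n}+b_iv^ny^{i-n}\bigr)$$
lies in $L\cap\m=N$, and $D(w_n)=\sigma^n$. By Lemma~\ref{cone}, the $w_n$ are linearly independent in $N/N^2$. Hence $N$ is not finitely generated.

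Finally, with $e=y-u$ the equation of the cone reads $u^2+eu-xv=0$. By Weierstrass division, $C$ is free of rank two over $k^p[[x,v,e]][k]$. So $S$ is the integral closure of a three-dimensional regular local ring in a field extension of degree $2p$. \qed
\end{exmp}

\section{The converse in characteristic zero}

We return to a general $T$ and show that, in equal characteristic zero, Theorem~\ref{existence} exhausts the possibilities for the module $K'$. Our assumptions are now:

\begin{quote}{\it $k$ has characteristic zero; $K$ is reflexive; and $R$, $S$, $L$, $D$ and $K'$ are as in Section {\rm 3}.}\end{quote}

\begin{lem}\label{dichotomy}
Let $\q$ be a height one prime of $T$ with $K'_\q\ne K_\q$. Then $\q\cap R\ne0$ and $K'_\q=FK$.
\end{lem}

\begin{proof}
Put $Q=\q\cap R$ and $V=S_Q$, so that $V$ is the integral closure of $R_Q$. The map $R_Q\to\Theta_\q$ is flat and local, so $\dim R_Q\le1$. By Theorem~\ref{structure}(2),
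$$V\otimes_{R_Q}\Theta_\q\cong\Theta'_\q:=T_\q\star K'_\q .$$
Since $\Theta'_\q\ne\Theta_\q$, we have $V\ne R_Q$, and so $Q\ne0$. The quasilocal ring $\Theta'_\q$ is faithfully flat over $V$. Hence $V$ is quasilocal and is dominated by $T_\q$. By the Krull--Akizuki Theorem, $V$ is a DVR. Let $t$ generate its maximal ideal.

We claim that $V=R_Q+tV$. Let $k_Q$, $k_V$ and $k_\q$ be the residue fields of $R_Q$, $V$ and $T_\q$. The $\Theta_\q$-algebra $k_V\otimes_{k_Q}k_\q$ is a homomorphic image of $\Theta'_\q$. It is reduced, as the characteristic is zero, so the nilpotent ideal $0\star K'_\q$ maps to zero. Thus $k_\q$ maps onto $k_V\otimes_{k_Q}k_\q$. This forces $k_V=k_Q$ and proves the claim.

Next, the nonzero torsion $R_Q$-module $V/R_Q$ contains a copy of $k_Q$. By flatness, $\Theta_\q/f(Q)\Theta_\q$ embeds in $\Theta'_\q/\Theta_\q$, which is annihilated by $0\star K_\q$. Choosing $a\in Q$ with $aV=QV$, we obtain
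$$0\star K_\q\subseteq f(Q)\Theta_\q\subseteq f(a)\Theta'_\q .$$
An equation $(0,\xi)=f(a)(b,\xi')$ forces $b=0$ and $\xi=a\xi'$. Hence $K_\q\subseteq aK'_\q$.

Write $a=\epsilon t^n$, where $\epsilon$ is a unit of $V$ and $n\ge1$. Then
$$n\epsilon t^{n-1}D(t)=D(a)-t^nD(\epsilon)\in K_\q+t^nK'_\q=t^nK'_\q .$$
Since $n\epsilon$ is a unit, $D(t)\in tK'_\q$. By the claim, each element of $V$ has the form $r+tb$ with $r\in R_Q$ and $b\in V$, and
$$D(r+tb)=D(r)+bD(t)+tD(b)\in tK'_\q .$$
As $K'_\q$ is generated by $K_\q$ and $D(V)$, it follows that $K'_\q=tK'_\q$. But $t$ is a nonzero nonunit of the DVR $T_\q$, so $K'_\q$ is an $F$-vector space. Therefore $K'_\q=FK$.
\end{proof}

\begin{thm}\label{converse}
There is a set $\Sigma$ of height one primes of $T$ such that $K'=K_\Sigma$. Consequently $\overline R\otimes_R\widehat R\cong T\star K_\Sigma$.
\end{thm}

\begin{proof}
Let $\Sigma$ consist of the height one primes $\q$ with $K'_\q\ne K_\q$. Then $K'\subseteq K_\Sigma$. Suppose that $\xi\in K_\Sigma\setminus K'$. By Lemma~\ref{dichotomy}, $\xi\in K'_\q$ for every height one prime $\q$.

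The finitely many height one primes $\q$ with $\xi\notin K_\q$ belong to $\Sigma$, so each of them contains a nonzero element of $R$. Since $K$ is reflexive, there is therefore $0\ne c\in R$ with $c\xi\in K$. Thus $(0,\xi)$ defines a nonzero element of
$$f(L)\Theta/f(S)\Theta\cong(L/S)\otimes_R\Theta,$$
and this element vanishes at every prime of $\Theta$ of height at most one. So $(L/S)\otimes_R\Theta$ has an associated prime $\mathfrak P$ of height at least two. By \cite[Theorem 23.2]{Ma}, flatness of $\Theta$ gives
$$\Ass_\Theta\bigl((L/S)\otimes_R\Theta\bigr)=\bigcup_{Q\in\Ass_R(L/S)}\Ass_\Theta\bigl(\Theta/f(Q)\Theta\bigr).$$
Let $Q$ be a prime on the right that contributes $\mathfrak P$, and write $Q=(S:_R\ell)$ with $\ell\in L\setminus S$.

Because $S=L\cap T$, there is a height one prime $\q$ of $T$ with $\ell\notin T_\q$. Then $0\neq Q\subseteq\q\cap R$, and by going down $Q$ has height one. Choose $0\ne b\in Q$. Then $R/Q$ embeds in $R/bR$, so $\mathfrak P$ is associated to $\Theta/f(b)\Theta$. However, the exact sequence
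$$0\to K/bK\to\Theta/f(b)\Theta\to T/bT\to0$$
and (2.3) show that all associated primes of $\Theta/f(b)\Theta$ have height one. This contradiction proves that $K'=K_\Sigma$. The last assertion is Theorem~\ref{structure}(2).
\end{proof}

Combining this theorem with Theorem~\ref{existence}, we can decide for which of these completions Heinzer's question has a positive answer.

\begin{cor}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(1)] For every local domain $R$ with $\widehat R\cong T\star K$, the maximal ideal of $\overline R$ is finitely generated.
\item[(2)] For every set $\Sigma$ of height one primes of $T$, the vector space $K_\Sigma/\m K_\Sigma$ is finite-dimensional.
\end{itemize}
Both conditions hold if the divisor class group of $T$ is torsion. In that case either $R$ is normal, or the maximal ideal of $\overline R$ is generated by $\edim T$ elements.
\end{cor}

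\begin{proof}
Theorem~\ref{existence} shows that (1) implies (2). Theorem~\ref{converse} and Corollary~\ref{generators} give the reverse implication.

Suppose the class group is torsion. If $\Sigma$ is empty, then $K_\Sigma=K$; when this module is $K'$, Theorem~\ref{structure}(1) gives $\overline R=R$. If $\p\in\Sigma$, then some symbolic power of $\p$ is a principal ideal $gT$. The element $g\in\m$ is a unit at every other height one prime, so $K_\Sigma=gK_\Sigma=\m K_\Sigma$. This proves (2), and Corollary~\ref{generators} gives the number of generators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FR} D. Ferrand and M. Raynaud, Fibres formelles d'un anneau local noeth\'erien, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 295--311.

\bibitem{Ha} R. Hartshorne, Affine duality and cofiniteness, Invent. Math. 9 (1970), 145--164.

\bibitem{Hei} W. Heinzer, Minimal primes of ideals and integral ring extensions, Proc. Amer. Math. Soc. 40 (1973), 370--372.

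\bibitem{H1} R. Heitmann, Characterization of completions of unique factorization domains, Trans. Amer. Math. Soc. 337 (1993), 379--387.

\bibitem{H2} R. Heitmann, Completions of local rings with an isolated singularity, J. Algebra 163 (1994), 538--567.

\bibitem{Le} C. Lech, A method for constructing bad Noetherian local rings, in: Algebra, Algebraic Topology and Their Interactions, Lecture Notes in Math. 1183, Springer, 1986, 241--247.

\bibitem{Ma} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{Na} M. Nagata, Local Rings, Interscience, 1962.

\bibitem{Ni} J. Nishimura, A few examples of local rings, I, Kyoto J. Math. 52 (2012), 51--87.

\bibitem{O1} B. Olberding, A counterpart to Nagata idealization, J. Algebra 365 (2012), 199--221.

\bibitem{O2} B. Olberding, Prescribed subintegral extensions of local Noetherian domains, arXiv preprint, 2013.

\bibitem{Tr} V.-H. Tran, A divisorial domain with non-Pr\"ufer normalization, arXiv:2611.11357, 2026.

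\end{thebibliography}

\end{document}
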